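\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}^{N-1}}
\newcommand{\Nq}{\mathcal{N}_q}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A jump formula of BBM type for div--curl fields. Applications to Euler flows with measure vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
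\maketitle

\begin{abstract}
For a bounded $BV$ function and $q>1$, Poliakovsky showed that the integrals
\[
\iint_{|x-y|<\e}\frac{|u(y)-u(x)|^q}{\e^N|y-x|}\,dy\,dx
\]
converge, as $\e\to0^+$, to an energy carried by the jump set. We prove this for bounded vector fields of which only the divergence and the curl are measures. As an application we show that, in every dimension $N\ge2$, a bounded weak solution of the incompressible Euler equations whose vorticity is a measure conserves energy locally. This Onsager-critical statement was known when the gradient, or its symmetric part, is a measure. Boundedness can be replaced by square integrability of the maximal function of the velocity with respect to the vorticity. We also exclude anomalous dissipation for Navier--Stokes flows with velocity bounded in $L^\infty$ and vorticity bounded in $L^1$.
\end{abstract}

\section{Introduction}
Our starting point is a variant, found by Poliakovsky \cite{Pol}, of the formula of Bourgain, Brezis and Mironescu \cite{BBM}. If $u\in BV_{loc}(\Omega,\R^d)\cap L^\infty_{loc}$, $q>1$, and $K\subset\Omega\subset\R^N$ is a compact set with $|Du|(\partial K)=0$, then
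\begin{equation}\label{eq:pol}
\lim_{\e\to0^+}\int_K\int_{B_\e(x)}\frac{|u(y)-u(x)|^q}{\e^N|y-x|}\,dy\,dx=C_N\int_{J_u\cap K}|u^+-u^-|^q\,d\Hh,
\end{equation}
where $C_N=\int_{B_1}|z_1|/|z|\,dz$. The idea behind \eqref{eq:pol} is to spend one of the $q$ powers of the increment on the measure $Du$. The remaining $q-1$ powers form an integrand that vanishes in the limit at the points of approximate continuity. For later work on such functionals see \cite{ALMO,HP}.

We carry this idea over to vector fields for which $Du$ need not be a measure, and use it to answer a question on energy conservation in ideal fluids. Throughout, $N\ge2$ and $\Omega\subset\R^N$ is open. As in \cite{AFP}, $S_u$ denotes the set of points without an approximate limit and $J_u$ the approximate jump set, with normal $\nu$ and one-sided values $u^\pm$. We write $[u]=u^+-u^-$.

\begin{definition}
We call $u\in L^1_{loc}(\Omega,\R^N)$ a \emph{div--curl field} if $\Div u$ and $\curl u=(\partial_iu_j-\partial_ju_i)_{i<j}$ are Radon measures. We then denote by $\mu_u$ the total variation of the pair $(\Div u,\curl u)$, and set
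\begin{align*}
\Sigma_u&:=\Big\{x:\ \limsup_{r\to0^+}r^{1-N}\mu_u(B_r(x))>0\Big\},\\
M_\Omega u(x)&:=\sup\Big\{\fint_{B_r(x)}|u|\,:\ 0<r<\min\{1,\tfrac12\dist(x,\partial\Omega)\}\Big\}.
\end{align*}
\end{definition}

\begin{remark}
A bounded div--curl field need not be of bounded variation, or even of bounded deformation ($BD$). By \cite{Rud} there is a bounded holomorphic function $f$ on the unit disc with $\int|f'|=\infty$. Let $\psi$ be the real part of a primitive of $f$, extended by $\psi(x)=\psi(x/|x|^2)$. Then $u=\nabla^\perp\psi$ is bounded and divergence free, and its curl is a bounded density on the unit circle. In the disc, $\nabla u$ is symmetric and not integrable.
\end{remark}

Our first result extends \eqref{eq:pol} to these fields.

\begin{theorem}\label{thm:jump}
Let $q>1$ and let $u\in L^q_{loc}(\Omega,\R^N)$ be a div--curl field such that $\int_K(M_\Omega u)^{q-1}d\mu_u<\infty$ for every compact $K\subset\Omega$. Then for every $\f\in C_c(\Omega)$,
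\begin{equation}\label{eq:jump}
\lim_{\e\to0^+}\int_\Omega\int_{B_\e(x)}\f(x)\frac{|u(y)-u(x)|^q}{\e^N|y-x|}\,dy\,dx=C_N\int_{J_u}\f\,|[u]|^q\,d\Hh .
\end{equation}
In particular, \eqref{eq:jump} holds for all locally bounded div--curl fields.
\end{theorem}

The proof of \eqref{eq:pol} relies on the Federer--Vol'pert theorem, which is not available here. A priori, $\mu_u$ could charge a purely unrectifiable set of dimension $N-1$. Such a set would contribute to the left-hand side of \eqref{eq:jump} without carrying any jump. The next theorem rules this out.

\begin{theorem}\label{thm:structure}
Let $u$ be a div--curl field with $M_\Omega u<\infty$ $\mu_u$-a.e. Then $\Sigma_u$ is countably $\Hh$-rectifiable, $J_u\subset\Sigma_u$, and
\[
\Hh(\Sigma_u\setminus J_u)=0,\qquad \mu_u(S_u\setminus J_u)=0 .
\]
In particular, $\bar u(x):=\lim_{r\to0^+}\fint_{B_r(x)}u$ exists for $\mu_u$-a.e.\ $x$.
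\end{theorem}

\begin{remark}
The assumption on $M_\Omega u$ cannot be dropped: consider the Biot--Savart field of the length measure on the four-corner Cantor set.
\end{remark}

The analogue of Theorem~\ref{thm:structure} for $BD$ is in \cite{ACD}. For $N=2$, the function $u_1-iu_2$ is locally a Cauchy transform up to a holomorphic term, and the theorem is in substance contained in the theory of analytic capacity \cite{Dav,NTVv,Tol}. For gradient fields in higher dimensions, the rectifiability comes from the work of Nazarov, Tolsa and Volberg \cite{NToV1,NToV2} on the Riesz transform. When $N\ge3$ and the curl does not vanish, we control only certain combinations of Riesz transforms of different signed measures. We reduce this case to \cite{NToV2} by a perturbation argument that uses the suppressed kernels of Nazarov, Treil and Volberg \cite{NTVv}.

Our application concerns distributional solutions of the Euler equations
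\begin{equation}\label{eq:euler}
\partial_tu+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0 ,
\end{equation}
and the validity of the local energy balance
\begin{equation}\label{eq:energy}
\partial_t\frac{|u|^2}2+\Div\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)=0 .
\end{equation}
As Onsager predicted, the threshold for energy conservation is one third of a derivative. Conservation above it was proved in \cite{Ey,CET,DR}, and in the class $L^3_tB^{1/3}_{3,c_0}$ in \cite{CCFS}. Failure below it was proved in \cite{Is,BDSV,GR}. A bounded velocity whose vorticity is a measure lies exactly at the threshold. It belongs to $B^{1/3}_{3,\infty}$, but not to $B^{1/3}_{3,c_0}$ if a vortex sheet is present. Size estimates alone cannot decide the question, since the shocks of the Burgers equation have the same regularity and dissipate energy.

Shvydkoy \cite{Sh} proved that regular vortex sheets conserve energy, the reason being that the normal velocity does not jump. De Rosa and Inversi \cite{DI} obtained \eqref{eq:energy} for bounded solutions in $L^1_tBV_x$. De Rosa, Inversi and Nesi \cite{DIN} treated special fields of bounded deformation. Inversi and Violini \cite{IV} treated all bounded solutions in $L^1_tBD_x$ by a pointwise analysis of the energy flux, and obtained partial information when only the vorticity is a measure. See \cite{Inv} for compressible flows. To our knowledge, \eqref{eq:energy} has remained open under the assumption on the vorticity alone. The following theorem settles this question.

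\begin{theorem}\label{thm:euler}
Let $I$ be an open interval and let $u\in L^3_{loc}(\Omega\times I)$, $p\in L^{3/2}_{loc}(\Omega\times I)$ solve \eqref{eq:euler}. Assume that $\omega_t:=\curl u(\cdot,t)$ is a Radon measure for a.e.\ $t$, and that
\begin{equation}\label{eq:hyp}
\int_{I'}\int_K\big(1+(M_\Omega u(\cdot,t))^2\big)\,d|\omega_t|\,dt<\infty
\end{equation}
for all compact $K\subset\Omega$ and $I'\subset I$. This holds, in particular, if $u\in L^\infty_{loc}$ and $\curl u\in L^1_{loc}(I;\mathcal M_{loc}(\Omega))$. Then:
\begin{itemize}
\item[(i)] The local energy balance \eqref{eq:energy} holds.
\item[(ii)] With $\omega_{ji}=\partial_ju_i-\partial_iu_j$, we have
\[
\partial_tu_i+\sum_j\bar u_j\,\omega_{ji}+\partial_i\Big(p+\frac{|u|^2}2\Big)=0 .
\]
For $N=2$ it follows that $\partial_t\omega+\Div(\bar u\,\omega)=0$.
\end{itemize}
\end{theorem}

Part (ii) is a weak form of the Birkhoff--Rott law, by which a sheet moves with the mean of the velocities on its two sides. For planar sheets supported on regular curves see \cite{LNS}, and for the underlying identity for Cauchy transforms see \cite{TV}.

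\begin{corollary}\label{cor:torus}
\begin{itemize}
\item[(i)] Let $u\in L^\infty(\T^N\times(0,T))$ be a weak solution of \eqref{eq:euler}, weakly continuous from $[0,T]$ to $L^2$, with $\curl u\in L^1(0,T;\mathcal M(\T^N))$. Then $\|u(t)\|_{L^2}$ is constant on $[0,T]$.
\item[(ii)] Let $u_n$ be smooth solutions of the Navier--Stokes equations on $\T^N\times[0,T]$ with viscosities $\kappa_n\to0$ and with initial data converging in $L^2$. If $u_n$ is bounded in $L^\infty(\T^N\times(0,T))$ and $\curl u_n$ is bounded in $L^1(\T^N\times(0,T))$, then
\[
\lim_{n\to\infty}\kappa_n\int_0^T\!\!\int_{\T^N}|\nabla u_n|^2\,dx\,dt=0 .
\]
\end{itemize}
\end{corollary}

For $N=2$, the absence of anomalous dissipation is known under weaker assumptions \cite{DP}; the interest of (ii) is for $N\ge3$. By (i), the bounded dissipative solutions that emerge from a vortex sheet in \cite{Sz} cannot have vorticity in $L^1_t\mathcal M_x$.

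\begin{remark}
Condition \eqref{eq:hyp} allows unbounded velocities. If $u$ is the Biot--Savart field of a sheet $\omega=\gamma\,\Hh\llcorner\Gamma$ on a Lipschitz graph $\Gamma$, then the Calder\'on--Zygmund theory on $\Gamma$ (see \cite[Chapter 20]{Mat}) gives $\int(M_\Omega u)^2d|\omega|\le C\|\gamma\|_{L^3(\Gamma)}^3$. On the other hand, we do not know whether energy is conserved by all solutions with finite energy and measure vorticity, such as those of Delort \cite{Del}.
\end{remark}

Section~\ref{sec:prop} deals with div--curl fields: subsection~\ref{sub:def} states our results for general operators of Dirac type, and subsection~\ref{sub:proofs} proves them. Section~\ref{sec:euler} contains the proofs of Theorem~\ref{thm:euler} and Corollary~\ref{cor:torus}. Appendix~\ref{app:known} collects the results we quote, and Appendix~\ref{app:riesz} proves the perturbation lemma for the Riesz transform.

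\section{Properties of div--curl fields}\label{sec:prop}
\subsection{Further definitions and more general statements}\label{sub:def}
Let $V$ be a finite-dimensional Euclidean space. Let $\xi\mapsto A(\xi)$ be a linear map from $\R^N$ to the symmetric endomorphisms of $V$ such that $A(\xi)^2=|\xi|^2\,\mathrm{Id}$. Then
\begin{equation}\label{eq:iso}
|A(\xi)a|=|\xi|\,|a|\qquad(\xi\in\R^N,\ a\in V),
\end{equation}
and the operator $\D:=A(\nabla)$ satisfies $\D^2=\Delta$. Our main example is the exterior algebra $V=\Lambda\R^N$ with $A(\xi)a=\xi\wedge a+\xi\lrcorner a$. If a vector field $u$ is regarded as a $1$-form, then $\D u=\Div u+\curl u$ and $|\D u|=\mu_u$.

\begin{definition}
Let $Mu(x):=\sup_{r>0}\fint_{B_r(x)}|u|$. We denote by $X$ the set of compactly supported $u\in L^1(\R^N,V)$ such that $\omega:=\D u$ is a finite measure and $Mu<\infty$ a.e.\ with respect to $\mu:=|\omega|$. For $u\in X$ we write $\omega=e\mu$ with $|e|=1$, and set
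\[
\Sigma:=\Big\{x:\ \limsup_{r\to0^+}r^{1-N}\mu(B_r(x))>0\Big\},\qquad \Nq(u):=\int(Mu)^{q-1}d\mu .
\]
\end{definition}

\begin{theorem}\label{thm:gen}
Let $u\in X$. Then $\Sigma$ is countably $\Hh$-rectifiable, $J_u\subset\Sigma$, $\Hh(\Sigma\setminus J_u)=0$ and
\begin{equation}\label{eq:jumppart}
\omega\llcorner\Sigma=A(\nu)[u]\,\Hh\llcorner J_u .
\end{equation}
Moreover, $\mu$-a.e.\ point outside $\Sigma$ is a point of approximate continuity of $u$.
\end{theorem}

The next statement corresponds to the key proposition of \cite{Pol}. We write $\delta_hu=u(\cdot+h)-u$.

\begin{proposition}\label{prop:key}
Let $q>1$ and $u\in X\cap L^q$ with $\Nq(u)<\infty$. Then
\begin{equation}\label{eq:besov}
\int|\delta_hu|^q\,dx\le C|h|\,\Nq(u)\qquad(h\in\R^N),
\end{equation}
with $C$ independent of $u$ and $h$. If $W\in C(V)$ is positively homogeneous of degree $q$, $\f$ is bounded and continuous, and $z\in\R^N$, then
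\begin{equation}\label{eq:key}
\lim_{\e\to0^+}\frac1\e\int\f\,W(\delta_{\e z}u)\,dx=\int_{J_u}\f\,W\big(\sgn(z\cdot\nu)[u]\big)\,|z\cdot\nu|\,d\Hh .
\end{equation}
\end{proposition}

\begin{remark}[Localization]\label{rem:loc}
Call $B=B_s(x_0)$ a \emph{small ball} if $s<1/2$ and $\overline{B_{5s}(x_0)}\subset\Omega$. For $x\in B$ we have $B\subset B_{2s}(x)$, and therefore $M(1_Bu)\le M_\Omega u$ on $B$. Let $u$ be a div--curl field, $\chi\in C_c^\infty(B,[0,1])$ and $v=\chi u$. Then $\D v=\chi\D u+A(\nabla\chi)u$. Hence $v\in X$ whenever $M_\Omega u<\infty$ $\mu_u$-a.e. By H\"older's inequality and the maximal theorem,
\begin{equation}\label{eq:loc}
\Nq(v)\le\int_B(M_\Omega u)^{q-1}d\mu_u+C_{\chi,q}\int_B|u|^q\,dx .
\end{equation}
\end{remark}

A positive measure $\sigma$ has \emph{$m$-growth} if $\sigma(B_r(x))\le mr^{N-1}$ for all $x$ and $r$. For a finite measure $\rho$, scalar or $V$-valued, the truncated Riesz transforms are
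\[
R_\e\rho(x):=\int_{|x-y|>\e}\frac{x-y}{|x-y|^N}\otimes d\rho(y).
\]
We say that $R$ is \emph{bounded on $L^2(\sigma)$} if the maps $f\mapsto R_\e(f\sigma)$ are bounded on $L^2(\sigma)$ uniformly in $\e$. The following lemma is proved in Appendix~\ref{app:riesz}.

\begin{lemma}\label{lem:riesz}
For every $m\ge1$ there is $\delta=\delta(m,N,\dim V)>0$ with the following property. Let $\sigma$ be a compactly supported measure of $m$-growth, $\rho$ a finite $V$-valued measure, and $F_0$ a compact set. Assume that for all $x\in F_0$ and $\e>0$,
\begin{equation}\label{eq:pert}
|\rho|(B_\e(x))\le m\e^{N-1},\qquad |R_\e\sigma(x)|\le m\big(1+|R_\e\rho(x)|\big).
\end{equation}
If $|\rho|(\R^N)<\delta\,\sigma(F_0)$, then there is a compact set $F_1\subset F_0$ with $\sigma(F_1)>0$ such that $R$ is bounded on $L^2(\sigma\llcorner F_1)$.
\end{lemma}

\subsection{Proofs of the results on div--curl fields}\label{sub:proofs}
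Let $E(x):=A(x)/(c_N|x|^N)$, where $c_N=\Hh(S^{N-1})$, and put $E_\e\rho(x):=\int_{|x-y|>\e}E(x-y)\,d\rho(y)$. The entries of $E_\e\rho$ are fixed linear combinations of those of $R_\e\rho$. Since $\D^2=\Delta$, every compactly supported $v$ satisfies $v=E*\D v$. By Newton's theorem, the mean of $E$ over $B_\e(x)$ is $\min\{1,|x|^N/\e^N\}E(x)$. So if $\D v$ is a measure, then
\begin{gather}
\fint_{B_\e(x)}v=\int_0^1E_{s\e}(\D v)(x)\,Ns^{N-1}ds,\label{eq:mean}\\
|E_\e(\D v)(x)|\le\fint_{B_\e(x)}|v|+C\e^{1-N}|\D v|\big(\overline{B_\e(x)}\big).\label{eq:trunc}
\end{gather}

Two lemmas prepare the proof of Theorem~\ref{thm:gen}.

\begin{lemma}\label{lem:density}
If $u\in X$, then $\theta(x):=\sup_{r>0}r^{1-N}\mu(B_r(x))<\infty$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $e$ with respect to $\mu$, with $Mu(x)<\infty$. For small $s$ we have $e(x)\cdot\omega(B_s(x))\ge\frac12\mu(B_s(x))$. Put $\zeta(y)=\min\{1,(2-|y-x|/r)_+\}$. For small $r$,
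\[
\tfrac12\mu(B_r(x))\le\frac1r\int_r^{2r}e(x)\cdot\omega(B_s(x))\,ds=e(x)\cdot\int\zeta\,d\omega\le\int|\nabla\zeta||u|\le Cr^{N-1}Mu(x).
\]
The remaining radii are controlled because $\mu$ is finite.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $u\in X$. Every Borel set $P$ with $\mu(P)>0$ contains a compact set $F_1$ such that $\mu(F_1)>0$, $\mu\llcorner F_1$ has $m$-growth for some $m$, and $R$ is bounded on $L^2(\mu\llcorner F_1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density} there are $m_0\ge1$ and a compact set $F\subset P$ such that $\mu(F)>0$ and $Mu+\theta\le m_0$ on $F$. Then $\mu\llcorner F$ has $2^{N-1}m_0$-growth. By the differentiation theorem, we may choose $x_0\in F$ such that, with $e_0=e(x_0)$ and $B_r=B_r(x_0)$,
\begin{equation}\label{eq:leb}
\lim_{r\to0^+}\frac1{\mu(B_r)}\int_{B_r}|e-1_Fe_0|\,d\mu=0,\qquad\liminf_{r\to0^+}\frac{\mu(B_r)}{r^N}>0 .
\end{equation}
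The second property implies that there are arbitrarily small $r$ with $\mu(B_{3r})\le4^N\mu(B_r)$. For such an $r$, take $\chi\in C_c^\infty(B_{3r},[0,1])$ with $\chi=1$ on $B_{2r}$ and $|\nabla\chi|\le2/r$, and define
\[
\sigma:=\chi\,\mu\llcorner F,\qquad\rho:=\chi\omega-e_0\sigma,\qquad F_0:=F\cap\overline{B_r}.
\]
By \eqref{eq:leb}, $|\rho|(\R^N)/\sigma(F_0)\to0$ as $r\to0$ along these radii. It remains to verify \eqref{eq:pert} with a constant independent of $r$. The first inequality holds because $|\rho|\le2\mu$.

Let $x\in F_0$. The measure $\lambda:=A(\nabla\chi)u\,dy$ is supported at distance at least $r$ from $x$, and its mass is at most $\frac2r\int_{B_{4r}(x)}|u|\le Cm_0r^{N-1}$. Hence, for all $\e>0$,
\[
|E_\e\lambda(x)|+\e^{1-N}|\lambda|\big(\overline{B_\e(x)}\big)\le Cm_0 .
\]
Since $\chi\omega=\D(\chi u)-\lambda$, inequality \eqref{eq:trunc} for $v=\chi u$ gives $|E_\e(\chi\omega)(x)|\le Cm_0$. Now \eqref{eq:iso} recovers the full Riesz transform of the positive measure $\sigma$:
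\[
|R_\e\sigma(x)|=|A(R_\e\sigma(x))e_0|=c_N|E_\e(\chi\omega-\rho)(x)|\le Cm_0+C|R_\e\rho(x)| .
\]
Thus Lemma~\ref{lem:riesz} applies with $m=Cm_0$ once $r$ is small enough. Since $\sigma=\mu$ on $F_0$, the set $F_1$ it provides has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
\emph{Step 1: rectifiability.} By Lemma~\ref{lem:density} and Theorem~\ref{A:dens}(i), the set $\Sigma$ is $\sigma$-finite for $\Hh$, and $\mu\llcorner\Sigma$ and $\Hh\llcorner\Sigma$ are mutually absolutely continuous. Thus $\omega\llcorner\Sigma=b\,\Hh\llcorner\Sigma$ with $b\ne0$.

If $\Sigma$ is not rectifiable, it contains a purely unrectifiable Borel set $P$, with $0<\Hh(P)<\infty$, on which the upper density of $\mu$ is bounded below by a positive constant. Let $F_1\subset P$ be given by Lemma~\ref{lem:piece}. On $F_1$ the measures $\mu$ and $\Hh$ are comparable, so $R$ is bounded on $L^2(\Hh\llcorner F_1)$. By Theorem~\ref{A:ntv}, $F_1$ is rectifiable. Since $\Hh(F_1)>0$, this is a contradiction.

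\emph{Step 2: the limit $\bar u(x)$ of the ball averages exists $\mu$-a.e.} By \eqref{eq:mean}, it suffices to show that $\lim_{\e\to0}R_\e\omega(x)$ exists $\mu$-a.e. On $\Sigma$ this follows from Step 1 and Theorem~\ref{A:pv}(i). Let $P$ be the set of points outside $\Sigma$ where the limit does not exist, and suppose that $\mu(P)>0$. Take $F_1\subset P$ from Lemma~\ref{lem:piece} and put $\sigma=\mu\llcorner F_1$. For $s>0$ write
\[
\omega=e\sigma+\omega\llcorner\{\dist(\cdot,F_1)\ge s\}+\omega^s .
\]
The principal value of the first term exists $\sigma$-a.e.\ by Theorem~\ref{A:pv}(ii), and that of the second exists everywhere on $F_1$. By Theorem~\ref{A:T1}(ii), the set where the oscillation of $R_\e\omega$ as $\e\to0$ exceeds $t>0$ has $\sigma$-measure at most $C|\omega^s|(\R^N)/t$. This tends to zero with $s$. So the limit exists $\sigma$-a.e., which contradicts $F_1\subset P$.

\emph{Step 3: blow-up.} Put $u_{x,\e}(y)=u(x+\e y)$, so that $|\D u_{x,\e}|(B_r(0))=\e^{1-N}\mu(B_{r\e}(x))$. For $x\notin\Sigma$ we have $\D u_{x,\e}\to0$. This is impossible at a jump point, so $J_u\subset\Sigma$. Set $b=0$ outside $\Sigma$, with any choice of $\nu$ there, and let $\nu$ be the approximate normal on $\Sigma$. By Theorem~\ref{A:dens}(ii), for $\mu$-a.e.\ $x$,
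\[
\D u_{x,\e}\rightharpoonup b(x)\,\Hh\llcorner\nu(x)^\perp .
\]
Fix such an $x$ at which $Mu$ and $\theta$ are finite and $\bar u$ exists. For $\chi\in C_c^\infty$ we have $\chi u_{x,\e}=E*\D(\chi u_{x,\e})$, and the measures $\D(\chi u_{x,\e})$ are bounded. Since $E\in L^1_{loc}$, the family $u_{x,\e}$ is precompact in $L^1_{loc}$.

Let $U$ be a limit point. Then $\fint_{B_r(0)}|U|\le Mu(x)$ for all $r$. The function $U(y)-\frac12\sgn(y\cdot\nu)A(\nu)b$ is annihilated by $\D$, hence harmonic, and it is constant by Liouville's theorem. Averaging over $B_1(0)$ shows that the constant is $\bar u(x)$. The limit point is therefore unique:
\begin{equation}\label{eq:blow}
u_{x,\e}\to\bar u(x)+\tfrac12\sgn(y\cdot\nu)\,A(\nu)b(x)\quad\text{in }L^1_{loc}.
\end{equation}
If $x\notin\Sigma$, this is approximate continuity. If $x\in\Sigma$, it says that $x\in J_u$ and $[u]=A(\nu)b$, that is, $b=A(\nu)[u]$.
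\end{proof}

In \cite{Pol} an increment of $u$ is expressed through $Du$. We cannot do this with $\D u$, because the resulting kernel is not integrable at infinity. So we first treat kernels without low frequencies. Let $\mathcal S_0$ be the set of real Schwartz functions whose Fourier transform vanishes near the origin, and write $k_\e=\e^{-N}k(\cdot/\e)$.

\begin{lemma}\label{lem:band}
Let $q,u,W,\f$ be as in Proposition~\ref{prop:key} and let $k\in\mathcal S_0$. Put $g_\nu(s):=\int_{\{w\cdot\nu<s\}}k(w)\,dw$. Then
\begin{gather}
\int|k_\e*u|^q\,dx\le C_k\,\e\,\Nq(u)\qquad(\e>0),\label{eq:band1}\\
\lim_{\e\to0^+}\frac1\e\int\f\,W(k_\e*u)\,dx=\int_{J_u}\f\int_\R W\big(g_\nu(s)[u]\big)\,ds\,d\Hh .\label{eq:band2}
\end{gather}
\end{lemma}

\begin{proof}
The matrix-valued function $G:=A(\nabla\Delta^{-1}k)$ is Schwartz, and $k_\e*v=\e\,G_\e*\D v$ for every tempered distribution $v$. Write $W(a)=W_1(a)\cdot a$, where $W_1(a)=W(a)a/|a|^2$ and $W_1(0)=0$. As $q>1$, the map $W_1$ is continuous, and $|W_1(a)|\le C|a|^{q-1}$. By Fubini's theorem,
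\begin{gather*}
\frac1\e\int\f\,W(k_\e*u)\,dx=\int F_\e(x)\,d\mu(x),\\
F_\e(x):=\int\f(x+\e y)\,W_1\big(k*u_{x,\e}(y)\big)\cdot G(y)e(x)\,dy .
\end{gather*}
From $|k(y-w)|\le C(1+|y|)^{N+1}(1+|w|)^{-N-1}$ we get
\begin{equation}\label{eq:dom}
|k*u_{x,\e}(y)|\le C(1+|y|)^{N+1}Mu(x).
\end{equation}
Hence $|F_\e|\le C(Mu)^{q-1}$. Taking $W=|\cdot|^q$ and $\f=1$ gives \eqref{eq:band1}.

Let $x$ satisfy \eqref{eq:blow} and $Mu(x)<\infty$. The part of $k*u_{x,\e}(y)$ coming from $|w|>r$ is at most $C_yMu(x)/r$, so we may pass to the limit in the convolution. Recall that $\int k=0$. If $x\notin\Sigma$, the limit is zero, and by \eqref{eq:dom} $F_\e(x)\to0$. If $x\in J_u$, the limit is $P(y\cdot\nu)$, where $P(s)=g_\nu(s)[u]$. The identity $k*v=G*\D v$, applied to the step function in \eqref{eq:blow}, shows that also
\[
P(s)=\int_{\nu^\perp}G(s\nu+y')\,b(x)\,d\Hh(y').
\]
Since $e=b/|b|$ on $\Sigma$, we obtain
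\[
F_\e(x)\to\frac{\f(x)}{|b(x)|}\int_\R W_1(P(s))\cdot P(s)\,ds=\frac{\f(x)}{|b(x)|}\int_\R W(P(s))\,ds .
\]
Now \eqref{eq:band2} follows by dominated convergence, because $\mu\llcorner\Sigma=|b|\,\Hh\llcorner J_u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix a radial Schwartz function $\eta$ whose Fourier transform equals $1$ near the origin, and put $\psi=\eta-\eta_2\in\mathcal S_0$. For every $\e>0$ we have $u=\sum_{j\in\mathbb Z}\psi_{2^j\e}*u$ in $L^q$. Applying \eqref{eq:band1} to $\psi$ and to its first derivatives gives
\begin{equation}\label{eq:LP}
\big\|\delta_{\e z}(\psi_{2^j\e}*u)\big\|_{L^q}\le C\min\{1,2^{-j}|z|\}\,\big(2^j\e\,\Nq(u)\big)^{1/q}.
\end{equation}
Since $1<q<\infty$, the right-hand side is summable in $j$. The choice $|z|=1$ proves \eqref{eq:besov}.

Now fix $z$, and let
\[
k^n:=\delta_z\big(\eta_{2^{-n}}-\eta_{2^n}\big)=\sum_{j=-n}^{n-1}\delta_z\psi_{2^j}\in\mathcal S_0 .
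\]
By \eqref{eq:LP},
\[
\sup_{\e>0}\e^{-1/q}\|\delta_{\e z}u-k^n_\e*u\|_{L^q}\to0\qquad(n\to\infty).
\]
By continuity and homogeneity, for each $t>0$ there is $C_t$ such that
\begin{equation}\label{eq:W}
|W(a)-W(a')|\le t|a|^q+C_t|a-a'|^q .
\end{equation}
Together with \eqref{eq:besov}, this shows that replacing $\delta_{\e z}u$ by $k^n_\e*u$ in \eqref{eq:key} causes an error that tends to zero as $n\to\infty$, uniformly in $\e$.

It remains to let $n\to\infty$ in the right-hand side of \eqref{eq:band2} for $k=k^n$. With $H(s)=\int_{\{w_1<s\}}\eta$ and $c=z\cdot\nu$, the corresponding profile is
\[
g^n_\nu(s)=\big[H(2^n(s+c))-H(2^ns)\big]-\big[H(2^{-n}(s+c))-H(2^{-n}s)\big].
\]
The first bracket is within $C2^{-n/q}$ of $1_{\{s+c>0\}}-1_{\{s>0\}}$ in $L^q(\R)$. The second has $L^q$ norm at most $C|z|2^{-n(1-1/q)}$. So, by \eqref{eq:W},
\[
\int_\R W(g^n_\nu(s)[u])\,ds\to|c|\,W(\sgn(c)[u]),
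\]
and these integrals are bounded by $C|[u]|^q$. Finally, $|[u]|\le2Mu$ on $J_u$, so \eqref{eq:jumppart} gives $\int_{J_u}|[u]|^qd\Hh\le2^{q-1}\Nq(u)$. Dominated convergence yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The assertions are local. They follow from Theorem~\ref{thm:gen} and Remark~\ref{rem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
By a partition of unity we may assume that $\f$ is supported in a small ball. Take $v=\chi u$ as in Remark~\ref{rem:loc}, with $\chi=1$ near the support of $\f$. For small $\e$, the double integral in \eqref{eq:jump} equals
\[
\int_{B_1}\frac1{\e|z|}\int\f\,|\delta_{\e z}v|^q\,dx\,dz .
\]
By \eqref{eq:besov} and \eqref{eq:loc}, the integrand in $z$ is bounded. We conclude by \eqref{eq:key} with $W=|\cdot|^q$.
\end{proof}

\section{An application to the Euler equations: proof of Theorem~\ref{thm:euler}}\label{sec:euler}
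Fix a radial $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and write $f^\e=\phi_\e*f$ for convolution in space. Following Duchon and Robert \cite{DR}, define
\[
D_\e[u](x):=\frac1{4\e}\int\nabla\phi(z)\cdot\delta_{\e z}u(x)\,|\delta_{\e z}u(x)|^2\,dz .
\]
Both parts of the theorem follow from a statement at a fixed time.

\begin{lemma}\label{lem:flux}
Let $u\in L^3_{loc}(\Omega,\R^N)$ be divergence free, with $\omega=\curl u$ a Radon measure and $M_\Omega u\in L^2_{loc}(|\omega|)$. Let $B$ be a small ball, $K\subset B$ compact, and $\f\in C_c^\infty(B)$ supported in $K$. There are $\e_0,C>0$, depending only on $K$, $B$ and $\phi$, such that for $\e<\e_0$
\begin{equation}\label{eq:fluxbound}
\int_K|D_\e[u]|\,dx\le C\Big(\int_B(M_\Omega u)^2d|\omega|+\int_B|u|^3dx\Big).
\end{equation}
Moreover,
\begin{gather}
\lim_{\e\to0^+}\int\f\,D_\e[u]\,dx=0,\label{eq:fluxzero}\\
\int\Big(\frac{|u|^2}2\,\partial_i\f-u_i\,u\cdot\nabla\f\Big)dx=\sum_j\int\f\,\bar u_j\,d\omega_{ji}.\label{eq:lamb}
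\end{gather}
\end{lemma}

\begin{proof}
Take $v=\chi u$ as in Remark~\ref{rem:loc}, with $\chi=1$ near $K$. For small $\e$ we have $D_\e[u]=D_\e[v]$ on $K$, so \eqref{eq:fluxbound} follows from \eqref{eq:besov} and \eqref{eq:loc} with $q=3$.

Apply \eqref{eq:key} to the odd functions $W(a)=a_i|a|^2$, and integrate in $z$ by dominated convergence. Since $\int\nabla\phi(z)\,(z\cdot\nu)\,dz=-\nu$, we find
\[
\lim_{\e\to0^+}\int\f\,D_\e[u]\,dx=-\frac14\int_{J_u}\f\,|[u]|^2\,[u]\cdot\nu\,d\Hh .
\]
The blow-up of $u$ at a jump point is divergence free, so $[u]\cdot\nu=0$. This proves \eqref{eq:fluxzero}.

For the smooth divergence-free field $u^\e$, the left-hand side of \eqref{eq:lamb} equals
\[
\sum_j\int\f\,u^\e_j\,\omega^\e_{ji}\,dx=\sum_j\int(\f u_j^\e)^\e\,d\omega_{ji}.
\]
The last integrand is bounded by $CM_\Omega u$. It converges $|\omega|$-a.e.\ to $\f\bar u_j$, by \eqref{eq:blow} and because $\phi*\phi$ is even. Letting $\e\to0$ gives \eqref{eq:lamb}.
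\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Multiply the momentum equation by $u^\e$ and its mollification by $u$, and add. Expanding the cubic expression in $D_\e[u]$ gives the identity of \cite{DR}, which is local in space:
\begin{equation}\label{eq:DR}
\partial_t\frac{u\cdot u^\e}2+\Div\Big(\frac{(u\cdot u^\e)u+pu^\e+p^\e u}2+\frac{(|u|^2u)^\e-(|u|^2)^\e u}4\Big)=-D_\e[u].
\end{equation}
As $\e\to0$, the left-hand side converges in distributions to the left-hand side of \eqref{eq:energy}.

Let $\f\in C_c^\infty(B\times I)$, with $B$ a small ball. By \eqref{eq:hyp}, Lemma~\ref{lem:flux} applies to $u(\cdot,t)$ for a.e.\ $t$. So $\int\f D_\e[u]\,dx\to0$ for a.e.\ $t$, and \eqref{eq:fluxbound} provides a majorant that is integrable in $t$. Hence $\iint\f D_\e[u]\,dx\,dt\to0$, and (i) follows by a partition of unity.

For (ii), integrate \eqref{eq:lamb} in time, which is legitimate since $|\bar u|\le M_\Omega u$, and insert the result in \eqref{eq:euler}. For $N=2$, take the curl.
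\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
(i) The pressure $p=-\Delta^{-1}\Div\Div(u\otimes u)$ lies in $L^{3/2}$. The function $t\mapsto\int u\cdot u^\e\,dx$ is continuous on $[0,T]$, because convolution with $\phi_\e$ is compact on $L^2(\T^N)$. Therefore \eqref{eq:DR} gives, for every $t\in[0,T]$,
\[
\frac12\int u(t)\cdot u^\e(t)\,dx-\frac12\int u(0)\cdot u^\e(0)\,dx=-\int_0^t\!\!\int D_\e[u]\,dx\,ds .
\]
The right-hand side tends to zero by Lemma~\ref{lem:flux}, a partition of unity and dominated convergence.

(ii) It suffices to show that every subsequence has a further subsequence along which the claim holds. By the equation and the $L^\infty$ bound, the $u_n$ are equicontinuous in time with values in a negative Sobolev space. So along a subsequence $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $u$ weakly continuous. By \eqref{eq:besov} and \eqref{eq:loc},
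\[
\int_0^T\!\!\int|\delta_hu_n|^3\,dx\,dt\le C|h|\qquad\text{for small }|h|,
\]
uniformly in $n$. Hence $u_n\to u$ strongly in $L^3(\T^N\times(0,T))$, and $u$ is a bounded weak solution of \eqref{eq:euler}. By lower semicontinuity and Fatou's lemma, $\curl u\in L^1(0,T;\mathcal M)$. The energy equality for $u_n$ and part (i) now give
\[
\limsup_{n\to\infty}\kappa_n\int_0^T\!\!\int|\nabla u_n|^2\le\tfrac12\|u(0)\|_{L^2}^2-\tfrac12\|u(T)\|_{L^2}^2=0 .\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Known results on measures and singular integrals}\label{app:known}
Here we state the results used above. We write $\Theta^*(\mu,x)=\limsup_{r\to0}r^{1-N}\mu(B_r(x))$.

\begin{theorem}[{\cite[Chapter 2]{AFP}}]\label{A:dens}
Let $\omega$ be a finite vector measure and $\mu=|\omega|$.
\begin{itemize}
\item[(i)] Let $P$ be a Borel set and $0<t<\infty$. If $\Theta^*(\mu,\cdot)\ge t$ on $P$, then $\mu(P)\ge ct\,\Hh(P)$. If $\Theta^*(\mu,\cdot)\le t$ on $P$, then $\mu(P)\le Ct\,\Hh(P)$. The constants depend only on $N$.
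\item[(ii)] Let $\Sigma$ be countably $\Hh$-rectifiable with approximate normal $\nu$, and let $\omega\llcorner\Sigma=b\,\Hh\llcorner\Sigma$. Then for $\mu$-a.e.\ $x\in\Sigma$ the measures $\e^{1-N}\omega(x+\e\,\cdot)$ converge locally weakly$^*$ to $b(x)\Hh\llcorner\nu(x)^\perp$.
\end{itemize}
\end{theorem}

An \emph{antisymmetric Calder\'on--Zygmund kernel} with constant $C_0$ is a function $K(x,y)=-K(y,x)$ such that $|K(x,y)|\le C_0|x-y|^{1-N}$ and
\[
|K(x,y)-K(x',y)|\le C_0|x-x'|\,|x-y|^{-N}\qquad\text{for }|x-x'|\le\tfrac12|x-y| .
\]
We put $T_\e\rho(x)=\int_{|x-y|>\e}K(x,y)\,d\rho(y)$ and $T_*\rho=\sup_{\e>0}|T_\e\rho|$. Boundedness of $T$ on $L^2(\sigma)$ is defined as for $R$.

\begin{theorem}[{\cite{NTVw,NTVb}; see \cite[Chapters 2 and 9]{Tol}}]\label{A:T1}
Let $K$ be such a kernel and let $\sigma$ be a compactly supported measure of $m$-growth.
\begin{itemize}
\item[(i)] If $T_*\sigma\le\Lambda$ everywhere, then $T$ is bounded on $L^2(\sigma)$, with a bound depending only on $N,C_0,m,\Lambda$.
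\item[(ii)] If $T$ is bounded on $L^2(\sigma)$, then $\sigma(\{T_*\rho>t\})\le C|\rho|(\R^N)/t$ for every finite signed measure $\rho$ and every $t>0$. Here $C$ depends only on $N,C_0,m$ and the $L^2$ bound.
\end{itemize}
\end{theorem}

Part (i) is a special case of the nonhomogeneous $T1$ theorem; the weak boundedness property is automatic for antisymmetric kernels.

\begin{theorem}[{\cite{NToV2}; for $N=2$ see \cite{Leg}}]\label{A:ntv}
Let $F\subset\R^N$ be a compact set with $\Hh(F)<\infty$. If $R$ is bounded on $L^2(\Hh\llcorner F)$, then $F$ is countably $\Hh$-rectifiable.
\end{theorem}

\begin{theorem}\label{A:pv}
\begin{itemize}
\item[(i)] {\rm(\cite[Chapter 20]{Mat})} If $\rho$ is a finite signed measure and $\Sigma$ is countably $\Hh$-rectifiable, then $\lim_{\e\to0}R_\e\rho$ exists $\Hh$-a.e.\ on $\Sigma$.
\item[(ii)] {\rm(\cite{MV})} Let $\sigma$ be a finite measure of $m$-growth with $\Theta^*(\sigma,\cdot)=0$ $\sigma$-a.e. If $R$ is bounded on $L^2(\sigma)$ and $f\in L^1(\sigma)$, then $\lim_{\e\to0}R_\e(f\sigma)$ exists $\sigma$-a.e.
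\end{itemize}
\end{theorem}

\section{Appendix: Proof of Lemma~\ref{lem:riesz}}\label{app:riesz}
We suppress the Riesz kernel where the truncations of $R\sigma$ are large, as in \cite{NTVv}. Then we use \eqref{eq:pert} to show that the suppressed part of $F_0$ is small. The constants $C$, $C_1$, $C_2$ depend only on $N$.

\begin{proof}[Proof of Lemma~\ref{lem:riesz}]
The growth of $\sigma$ and the smoothness of the Riesz kernel give
\begin{equation}\label{eq:shift}
|R_{2\e}\sigma(y)-R_\e\sigma(x)|\le C_1m\qquad\text{for }|x-y|<\e .
\end{equation}
Let $\Lambda>0$, to be fixed below in terms of $m$ and $N$. Call a pair $(x,\e)$ \emph{bad} if $|R_\e\sigma(x)|>\Lambda$. Since $|R_\e\sigma|\le\sigma(\R^N)\e^{1-N}$, the radii of bad pairs are bounded. So
\[
\Phi(y):=\sup\big\{(\e-|x-y|)_+:\ (x,\e)\text{ is bad}\big\}
\]
(with $\sup\emptyset=0$) is finite and $1$-Lipschitz, and
\begin{equation}\label{eq:good}
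|R_\e\sigma(y)|\le\Lambda\qquad\text{for }\e>\Phi(y).
\end{equation}

\emph{Step 1: the suppressed kernel.} Put
\[
d(x,y)=\big(|x-y|^2+\Phi(x)\Phi(y)\big)^{1/2},\qquad K(x,y)=\frac{x-y}{d(x,y)^N},
\]
and let $T$ be the associated operator. Either $|x-y|\ge\Phi(x)/2$ or $\Phi(y)\ge\Phi(x)/2$. Therefore $\Phi(x)\le2d$, and by symmetry $\Phi(y)\le2d$. It follows that $|K|\le d^{1-N}$ and $|\nabla_xK|\le Cd^{-N}$. So the components of $K$ are antisymmetric Calder\'on--Zygmund kernels with a constant depending only on $N$.

If $|x-y|>\e\ge\Phi(x)$, then $\Phi(x)\Phi(y)\le2\e|x-y|$, so $K(x,y)$ differs from the Riesz kernel by at most $C\e|x-y|^{-N}$. Summing over dyadic annuli, we get
\begin{equation}\label{eq:comp}
|T_\e\lambda(x)-R_\e\lambda(x)|\le C_2m\qquad\text{for }\e\ge\Phi(x),
\end{equation}
for every measure $\lambda$ with $|\lambda|(B_r(x))\le mr^{N-1}$ for all $r$. We now fix
\[
\Lambda:=C_1m+m(2+C_2m).
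\]

By \eqref{eq:good} and \eqref{eq:comp}, $|T_\e\sigma(x)|\le\Lambda+C_2m$ for $\e>\Phi(x)$. If $0<\e\le\Phi(x)$, the bound $|K(x,\cdot)|\le C\Phi(x)^{1-N}$ gives $|T_\e\sigma(x)-T_{2\Phi(x)}\sigma(x)|\le Cm$. Thus $T_*\sigma\le\Lambda+Cm$ everywhere. By Theorem~\ref{A:T1}, applied componentwise, $T$ is bounded on $L^2(\sigma)$ and
\begin{equation}\label{eq:weak}
\sigma(\{T_*\rho>1\})\le C_*|\rho|(\R^N),
\end{equation}
where $C_*$ depends only on $m$, $N$ and $\dim V$.

\emph{Step 2: the suppressed part of $F_0$ is small.} Let $y\in F_0$ with $\Phi(y)>0$. There is a bad pair $(x,\e)$ with $\e-|x-y|>\Phi(y)/2$. In particular $|x-y|<\e$ and $2\e>\Phi(y)$. By \eqref{eq:shift},
\[
|R_{2\e}\sigma(y)|>\Lambda-C_1m=m(2+C_2m).
\]
The second inequality in \eqref{eq:pert} then gives $|R_{2\e}\rho(y)|>1+C_2m$. The first one allows us to use \eqref{eq:comp} for $\rho$, so $|T_{2\e}\rho(y)|>1$. By \eqref{eq:weak},
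\[
\sigma(F_0\cap\{\Phi>0\})\le C_*|\rho|(\R^N).
\]
Take $\delta=1/C_*$. Then the compact set $F_1:=F_0\cap\{\Phi=0\}$ has positive $\sigma$-measure. On $F_1\times F_1$ the kernel $K$ is the Riesz kernel, so $R$ is bounded on $L^2(\sigma\llcorner F_1)$.
\end{proof}

\end{document}
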